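# A short construction of closed G₂ manifolds satisfying the conditions of Joyce and Baraglia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín-Merchán proved that there are compact manifolds with closed $G_2$ structures that satisfy the topological conditions of Joyce and Baraglia for holonomy $G_2$, and that resolve an orbifold $M/\mathbb Z_2$ where $M$ has no torsion-free $G_2$ structure. We give a short, self-contained proof based on one $3\times3$ integer matrix. It needs no gluing estimates and no general resolution theorem. It gives infinitely many examples: one with fundamental group $\mathbb Z/n$ for every $n\ge1$.

## 1. Introduction

On $\mathbb R\times\mathbb C^3$, with coordinates $(t,z)$ and $z=x+iy$, put
$$
\omega_0=\sum_j dx_j\wedge dy_j,\qquad \Omega_0=dz_1\wedge dz_2\wedge dz_3,\qquad \varphi_0=dt\wedge\omega_0+\operatorname{Re}\Omega_0 .
$$
A *$G_2$ structure* on a 7-manifold is a 3-form that is linearly isomorphic to $\varphi_0$ at each point. It induces a metric and an orientation. For $\varphi_0$ these are the Euclidean metric and $dt\wedge\omega_0^3$. The structure is *torsion-free* if the form is parallel.

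Let $X$ be a compact manifold with a holonomy $G_2$ metric and associated 3-form $\phi$. By Joyce [J] and Baraglia [Ba, Proposition 3.1], the following hold, with the orientation induced by $\phi$.

- **(P1)** $\pi_1(X)$ is finite.
- **(P2)** $\int_X p_1(X)\wedge\phi<0$, and $\int_X\alpha\wedge\alpha\wedge\phi<0$ for every nonzero $[\alpha]\in H^2(X;\mathbb R)$.
- **(P3)** $X$ has no locally trivial fibration onto a 3-manifold.

### The known result

**Theorem** (Martín-Merchán [M2, Theorem 1]). *There are compact manifolds with a one-parameter family of closed $G_2$ structures, each satisfying (P1)–(P3), that are obtained by resolving an orbifold $M/\mathbb Z_2$, where $M$ carries no torsion-free $G_2$ structure.*

The proof in [M2] is the only one I know of. It gives nine examples, with fundamental groups of order at most 3. Even for a single example, it uses three general results:

- the resolution theorem for closed $G_2$ orbifolds of [M1], proved by Taylor expansion along the singular set and several interpolations with estimates;
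- a description of the cohomology ring of such a resolution [M2, §3.1];
- a formula for its first Pontryagin class, obtained from an auxiliary 9-dimensional blow-up [M2, §3.3].

### What is new

We prove the following stronger statement without using any result of [M1] or [M2].

**Theorem A.** *For every integer $n\ge1$ there are a compact 7-manifold $M_n$ with a closed $G_2$ structure $\varphi$, an involution $\iota$ preserving $\varphi$, and a resolution $\rho\colon\widetilde X_n\to M_n/\iota$ with the following properties.*

**(a)** *The compact manifold $\widetilde X_n$ carries a smooth family of closed $G_2$ structures $\widetilde\varphi_\varepsilon$, $0<\varepsilon<\frac14$, in pairwise distinct cohomology classes. The map $\rho$ is a diffeomorphism over the complement of the singular set, and $\widetilde\varphi_\varepsilon=\rho^*\varphi$ over the complement of its $\varepsilon$-neighbourhood.*

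**(b)** *$M_n$ carries no torsion-free $G_2$ structure.*

**(c)** *$\pi_1(\widetilde X_n)\cong\mathbb Z/n$.*

**(d)** *There is a basis $[e_1],\dots,[e_{16}]$ of $H^2(\widetilde X_n;\mathbb R)$ such that, for every $\varepsilon$,*
$$
\int_{\widetilde X_n} p_1(\widetilde X_n)\wedge\widetilde\varphi_\varepsilon=-48,\qquad \int_{\widetilde X_n} e_k\wedge e_l\wedge\widetilde\varphi_\varepsilon=-2\delta_{kl}.
$$

**(e)** *$\widetilde X_n$ has no locally trivial fibration onto a 3-manifold.*

Parts (c), (d) and (e) give (P1), (P2) and (P3), so Theorem A contains Martín-Merchán's theorem. In addition, the $\widetilde X_n$ have pairwise distinct homotopy types, and $\widetilde X_1$ is simply connected.

Two choices make the proof short. First, $\varphi$ is *exactly flat* near the singular set. The resolution there is a 3-torus times the local Kummer construction, so every integral in (P2) becomes a known integral on a complex surface. Second, the monodromy of $M_n$ comes from an *irreducible cubic*. This forces $H^2(M_n/\iota;\mathbb R)=0$, so only the exceptional divisors contribute to $H^2(\widetilde X_n;\mathbb R)$.

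Our examples differ from those of [M2]. We do not address the other results of that paper, on equivariant resolutions and formality. As there, we leave open whether the examples admit holonomy $G_2$ metrics.

### Inputs and credit

Besides textbook algebraic topology and Chern–Weil theory, we use two classical facts.

- **(F1)** The metric of a torsion-free $G_2$ structure is Ricci-flat [Bo]. The fundamental group of a compact Ricci-flat manifold has an abelian subgroup of finite index [CG, FW].
- **(F2)** The Kummer surface $K$, obtained by blowing up the 16 singular points of $(\mathbb C^2/\mathbb Z[i]^2)/\pm1$, is a K3 surface and has signature $-16$ [BHPV]. Thus $\int_Kp_1(K)=-48$.

The idea of dividing a mapping torus of $T^6$, with a form $dt\wedge\omega_t+\operatorname{Re}\Omega$, by a reflection comes from [M2]. Resolving $T^3\times\mathbb C^2/\pm1$ as in the Kummer construction is Joyce's idea [J], and it was adapted to closed $G_2$ structures in [FFKM]. The decomposition into two halves is in the spirit of Kovalev's twisted connected sums [K]. The fibration argument in §4.5 is Baraglia's [Ba], who credits Cavalcanti; [M2] uses it in the same way.

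## 2. Two local lemmas

Both lemmas are standard in substance, and we include the proofs. The first requires no relation between $\omega_t^3$ and $\Omega\wedge\bar\Omega$, which is why we need no estimates.

**Lemma 1.** *Let $Z$ be a complex threefold with a nowhere vanishing holomorphic 3-form $\Omega$. Let $\omega_t$ be a smooth family of Kähler forms on $Z$, with $t$ in an interval $J$. Then $dt\wedge\omega_t+\operatorname{Re}\Omega$ is a closed $G_2$ structure on $J\times Z$, and it induces the orientation $dt\wedge\omega_t^3$.*

*Proof.* The form is closed because $\Omega$ and each $\omega_t$ are closed and $dt\wedge dt=0$. At a given point, choose a $(1,0)$-coframe with $\omega_t=\frac i2\sum\theta_j\wedge\bar\theta_j$. Then $\Omega=a^3\,\theta_1\wedge\theta_2\wedge\theta_3$ for some $a\in\mathbb C^*$. In the coframe $(|a|^{-2}dt,\ a\theta_1,\ a\theta_2,\ a\theta_3)$ the form is $\varphi_0$. ∎

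Let $w=(w_1,w_2)$ be coordinates on $\mathbb C^2$. Let $\kappa_0$ be the Euclidean Kähler form, and put $\Theta=dw_1\wedge dw_2$. Let $V\to\mathbb C^2/\pm1$ be the blow-up of the singular point. Thus $V$ is the total space of $\mathcal O_{\mathbb P^1}(-2)$, and the exceptional sphere $E$ has $E\cdot E=-2$. Put $V'=\{|w|<\frac14\}\subset V$.

**Lemma 2.** *The form $\Theta$ extends to a nowhere vanishing holomorphic form on $V$. There is a smooth family of Kähler forms $\kappa_\varepsilon$ on $V$, $0<\varepsilon<\frac14$, such that:*

1. *$\kappa_\varepsilon=\kappa_0$ where $|w|\ge\varepsilon$, and $\int_E\kappa_\varepsilon=C\varepsilon^2$ for a constant $C>0$;*
2. *the first Pontryagin form $\mu_\varepsilon$ of the Kähler metric has compact support in $V'$, and $\int_V\mu_\varepsilon=-3$.*

*Proof.* The surface $V$ is covered by the chart $(u,v)=(w_2/w_1,\,w_1^2)$ and the analogous chart with $w_1,w_2$ exchanged. By symmetry it suffices to use the first. In it,
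$$
E=\{v=0\},\qquad \Theta=\tfrac12\,dv\wedge du,\qquad r:=|w|^2=|v|(1+|u|^2).
$$
This proves the claim about $\Theta$.

Choose a smooth function $h\colon(0,\infty)\to(0,\infty)$ with $h'>0$, such that $h(r)=\frac12+r^2$ near $0$ and $h(r)=r$ for $r\ge1$. On $V\setminus E$ define the closed real $(1,1)$-form
$$
\kappa=\tfrac i2\,d\big(h(r)\,\bar\partial\log r\big)
=\tfrac i2\,h(r)\,\partial\bar\partial\log r+\tfrac i2\,r h'(r)\,\partial\log r\wedge\bar\partial\log r .
$$
The first summand is a positive multiple of the pulled-back Fubini–Study form. It is therefore semipositive, with kernel the complex radial line. The second summand is semipositive, and is positive on that line. Hence $\kappa$ is positive.

For $r\ge1$ we have $\kappa=\frac i2\partial\bar\partial r=\kappa_0$. Near $E$ we have
$$
\kappa=\tfrac i4\,\partial\bar\partial(\log r+r^2)
=\tfrac i4\,\partial\bar\partial\Big(\log(1+|u|^2)+|v|^2(1+|u|^2)^2\Big),
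$$
which extends smoothly and positively across $v=0$. So $\kappa$ is a Kähler form on $V$. Let $\kappa_\varepsilon$ be $\varepsilon^2$ times its pullback under $w\mapsto w/\varepsilon$. This gives (1).

The form $\mu_\varepsilon$ vanishes where $|w|\ge\varepsilon$, since the metric is flat there. Give the Kummer surface the metric of $\kappa_\varepsilon$ on its 16 disjoint copies of $V'$, and the flat metric elsewhere. Then (F2) gives $16\int_V\mu_\varepsilon=-48$, which proves (2). ∎

## 3. The construction, and the proof of (a)

Fix $n\ge1$ and drop it from the notation.

### 3.1. The matrix

Put
$$
Q=\begin{pmatrix}0&0&n\\1&0&0\\0&1&n\end{pmatrix},\qquad B=I+iQ .
$$
Then $\det B=(1+in)-in=1$, so $B\in SL(3,\mathbb Z[i])$. The columns of $Q$ show that $\mathbb Z^3/Q\mathbb Z^3\cong\mathbb Z/n$. The characteristic polynomial of $Q$ is $f(\lambda)=\lambda^3-n\lambda^2-n$, and it has two properties that we need.

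- *$f$ is irreducible over $\mathbb Q$.* A rational root would be an integer $m$ with $m^3=n(m^2+1)$. Since $m^2+1$ is coprime to $m^3$, this forces $m=0$, which is not a root.
- *$f$ has a non-real root.* Every real root satisfies $\lambda^3=n(\lambda^2+1)$, so it is positive. Three positive roots would make the coefficient of $\lambda$ in $f$ positive.

### 3.2. The orbifold

Let $\Lambda=\mathbb Z[i]^3$ and $T=\mathbb C^3/\Lambda=T_x\times T_y$, where $T_x$ and $T_y$ are the copies of $\mathbb R^3/\mathbb Z^3$ with coordinates $x$ and $y$. Define diffeomorphisms of $\mathbb R\times T$ by
$$
\sigma_0(t,z)=(-t,\bar z),\qquad \Phi(t,z)=(t+1,Bz),\qquad \sigma_1=\Phi\sigma_0\Phi^{-1}.
$$
The involutions $\sigma_0$ and $\sigma_1$ cover the reflections of $\mathbb R$ in $0$ and $1$. They generate an infinite dihedral group, and
$$
\sigma_1\sigma_0(t,z)=(t+2,Az),\qquad A=B\bar B^{-1}=(I+iQ)(I-iQ)^{-1}.
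$$
Let $M=(\mathbb R\times T)/\langle\sigma_1\sigma_0\rangle$ be the mapping torus of $A$. Both $\sigma_0$ and $\sigma_1$ induce the same involution $\iota$ of $M$. Put $X=M/\iota$.

Choose a smooth function $\chi\colon\mathbb R\to[0,1]$ with $\chi(t)=0$ for $t\le\frac13$ and $\chi(t)=1$ for $t\ge\frac23$. On $(-\frac13,\frac43)\times T$ put
$$
\varphi=dt\wedge\Big((1-\chi(t))\,\omega_0+\chi(t)\,(B^{-1})^*\omega_0\Big)+\operatorname{Re}\Omega_0 .
$$
A convex combination of Kähler forms is Kähler, so $\varphi$ is a closed $G_2$ structure by Lemma 1.

For $|t|<\frac13$ it equals $\varphi_0$, which is $\sigma_0$-invariant. For $|t-1|<\frac13$ it equals $(\Phi^{-1})^*\varphi_0$, because $\det B=1$, and this form is $\sigma_1$-invariant. Repeated reflection therefore extends $\varphi$ to a $\langle\sigma_0,\sigma_1\rangle$-invariant form on $\mathbb R\times T$. It descends to an $\iota$-invariant closed $G_2$ structure on $M$.

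### 3.3. The resolution

The orbifold $X$ is the union of the open sets
$$
U_0=\{|t|<1\}/\sigma_0,\qquad U_1=\{|t-1|<1\}/\sigma_1,
$$
which meet in $(0,1)\times T$. The map $\Phi$ identifies $U_0$ with $U_1$, and
$$
U_0=T_x\times\big(((-1,1)\times T_y)/\pm1\big).
$$
The second factor has eight singular points, given by $t=0$ and $2y=0$. Near each of them, measure $y$ from that point and use the coordinates
$$
w=(t+iy_1,\ y_2+iy_3).
$$
The eight neighbourhoods $\{|w|<\frac14\}/\pm1$ are disjoint. Replace each by $V'$, and call the resulting smooth 4-manifold $Y$.

This resolves $U_0$, and we transport the resolution to $U_1$ by $\Phi$. We obtain a resolution $\rho\colon\widetilde X\to X$ by a compact smooth manifold, with
$$
\widetilde X=W_0\cup W_1,\qquad W_0\cong W_1\cong T_x\times Y,\qquad W_0\cap W_1=(0,1)\times T. \tag{1}
$$
It contains 16 disjoint copies of $T_x\times V'$, which we call the *tubes*.

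On each tube, away from $T_x\times E$, the form $\rho^*\varphi$ is $\varphi_0$. Expanding in the coordinates $(x,w)$, with $dx_{123}=dx_1\wedge dx_2\wedge dx_3$, gives
$$
\varphi_0=dx_{123}-dx_1\wedge\kappa_0-dx_2\wedge\operatorname{Re}\Theta-dx_3\wedge\operatorname{Im}\Theta .
$$
Define $\widetilde\varphi_\varepsilon=\rho^*\varphi$ outside the tubes, and on each tube put
$$
\widetilde\varphi_\varepsilon=dx_{123}-dx_1\wedge\kappa_\varepsilon-dx_2\wedge\operatorname{Re}\Theta-dx_3\wedge\operatorname{Im}\Theta . \tag{2}
$$
This equals $\rho^*\varphi$ where $|w|\ge\varepsilon$, so $\widetilde\varphi_\varepsilon$ is smooth. With $s=-x_1$ and $\zeta=-x_2+ix_3$, formula (2) reads
$$
\widetilde\varphi_\varepsilon=ds\wedge\big(\tfrac i2\,d\zeta\wedge d\bar\zeta+\kappa_\varepsilon\big)+\operatorname{Re}(d\zeta\wedge\Theta).
$$
By Lemma 1, $\widetilde\varphi_\varepsilon$ is a closed $G_2$ structure, and it orients each tube by $dx_{123}\wedge\kappa_\varepsilon^2$. Its integral over the product of the $x_1$-circle with $E$ is $-C\varepsilon^2$, so the classes $[\widetilde\varphi_\varepsilon]$ are distinct. This proves (a).

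Let $\mu$ be a 4-form with compact support in $V'$. Only the first term of (2) has nonzero product with $\mu$, so
$$
\int_{T_x\times V'}\mu\wedge\widetilde\varphi_\varepsilon=\int_V\mu , \tag{3}
$$
where $V$ has its complex orientation.

## 4. Proof of (b)–(e)

### 4.1. $M$ has no torsion-free $G_2$ structure

Suppose it has one. By (F1), $\pi_1(M)=\Lambda\rtimes_A\mathbb Z$ has an abelian subgroup of finite index. For some $m\ge1$, this subgroup contains the $m$-th power of every element. Hence $A^m$ fixes $m\Lambda$ pointwise, and $A^m=I$.

But a non-real root $\lambda$ of $f$ gives the eigenvalue $(1+i\lambda)/(1-i\lambda)$ of $A$, whose modulus is not 1. This contradiction proves (b).

### 4.2. The fundamental group

We first show that $Y$ is simply connected. Let $Y^\circ$ be the complement of its eight exceptional spheres. These have codimension 2, so $\pi_1(Y^\circ)\to\pi_1(Y)$ is onto. Now $Y^\circ$ is the quotient of the simply connected manifold
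$$
\big((-1,1)\times\mathbb R^3\big)\setminus\big(\{0\}\times\tfrac12\mathbb Z^3\big)
$$
by the freely acting group of maps $(t,y)\mapsto\pm(t,y)+(0,m)$, $m\in\mathbb Z^3$. This group is $\pi_1(Y^\circ)$, and it is generated by the reflections in the deleted points. Up to conjugacy, each such reflection is represented by a loop in a copy of $V'\setminus E$. That loop is contractible in $V'$, which is a disc bundle over a sphere. Hence $\pi_1(Y)=1$.

Now use the decomposition (1). The maps from $\pi_1(W_0\cap W_1)=\Lambda$ to $\pi_1(W_0)\cong\mathbb Z^3$ and $\pi_1(W_1)\cong\mathbb Z^3$ are $z\mapsto\operatorname{Re}z$ and $z\mapsto\operatorname{Re}(B^{-1}z)$. They are onto, with kernels $i\mathbb Z^3$ and $B(i\mathbb Z^3)$. Since $B(i\xi)=-Q\xi+i\xi$, van Kampen's theorem gives
$$
\pi_1(\widetilde X)\cong\Lambda\big/\big(i\mathbb Z^3+B(i\mathbb Z^3)\big)\cong\mathbb Z^3/Q\mathbb Z^3\cong\mathbb Z/n .
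$$
This proves (c).

### 4.3. The Pontryagin class

The real class $p_1(\widetilde X)$ can be computed from any connection on the tangent bundle, metric or not. The maps $\sigma_0$ and $\Phi$ are affine, so the standard flat connection of $\mathbb R\times T$ descends to the smooth part of $X$. Use this connection outside the tubes.

On each tube, use the product of the trivial connection on $T_x$ with the Levi-Civita connection of $\kappa_\varepsilon$. The two connections agree where $\varepsilon<|w|<\frac14$, because there $\kappa_\varepsilon=\kappa_0$ and $(x,w)$ are local affine coordinates.

The resulting Pontryagin form is $\mu_\varepsilon$ on each tube and zero elsewhere. By (3) and Lemma 2,
$$
\int_{\widetilde X}p_1(\widetilde X)\wedge\widetilde\varphi_\varepsilon=16\int_V\mu_\varepsilon=-48 .
$$

### 4.4. The second cohomology

**Lemma 3.** *The only $\iota$-invariant class in $H^2(M;\mathbb R)$ is zero.*

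*Proof.* It suffices to use rational coefficients. The matrix $A-I=2iQ\bar B^{-1}$ is invertible. The Wang sequence
$$
H^1(T)\xrightarrow{\ A^*-1\ }H^1(T)\longrightarrow H^2(M)\longrightarrow H^2(T)
$$
therefore shows that restriction to a fibre is injective on $H^2(M)$.

Let $\beta\in H^2(T;\mathbb Q)$ be the restriction of an $\iota$-invariant class to $\{t\}\times T$. It does not depend on $t$. Regard it as an alternating form on $\mathbb Q^3\oplus i\mathbb Q^3$.

Write $c(z)=\bar z$. The involution $\iota$ acts by $c$ on the fibre $t=0$, and by $BcB^{-1}$ on the fibre $t=1$. So $\beta$ is invariant under both maps, and for each of them the $+1$ and $-1$ eigenspaces are $\beta$-orthogonal:
$$
\beta(\xi,i\eta)=0,\qquad \beta(\xi+iQ\xi,\,-Q\eta+i\eta)=0\qquad(\xi,\eta\in\mathbb Q^3). \tag{4}
$$
By the first equation, $\beta$ is determined by two skew-symmetric rational $3\times3$ matrices $R$ and $S$, where $\beta(\xi,\eta)=\xi^{\mathsf T}R\eta$ and $\beta(i\xi,i\eta)=\xi^{\mathsf T}S\eta$. The second equation of (4) then says $RQ=Q^{\mathsf T}S$. Transposing gives $SQ=Q^{\mathsf T}R$. Hence
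$$
(R\pm S)\,Q=\pm\,Q^{\mathsf T}(R\pm S).
$$
So $\ker(R\pm S)$ is a $Q$-invariant subspace of $\mathbb Q^3$. It is nonzero, because a skew-symmetric $3\times3$ matrix is singular. Since $f$ is irreducible, it is all of $\mathbb Q^3$. Thus $R=S=0$, and $\beta=0$. ∎

Let $D\subset\widetilde X$ be the union of the 16 divisors $T_x\times E$, and let $L\subset M$ be the fixed set of $\iota$. Then $\widetilde X\setminus D=(M\setminus L)/\iota$. Since $L$ has codimension 4, removing it does not change $H^2$. With real coefficients, Lemma 3 gives
$$
H^2(\widetilde X\setminus D)=H^2(M\setminus L)^\iota=H^2(M)^\iota=0 .
$$
By the exact sequence of the pair $(\widetilde X,\widetilde X\setminus D)$ and the Thom isomorphism, $H^2(\widetilde X;\mathbb R)$ is spanned by the Thom classes of the 16 divisors.

Choose a Thom form $e$ of $E$ with compact support in $V'$, so that $\int_Ve\wedge e=E\cdot E=-2$. Let $e_k$ be its pullback to the $k$-th tube, extended by zero. The forms $e_k$ represent the 16 Thom classes and have disjoint supports. By (3),
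$$
\int_{\widetilde X}e_k\wedge e_l\wedge\widetilde\varphi_\varepsilon=-2\delta_{kl}.
$$
In particular the classes $[e_k]$ are linearly independent. Together with §4.3, this proves (d).

### 4.5. There is no fibration onto a 3-manifold

The forms $dx_j\wedge e_1$ and $dx_k\wedge dx_l\wedge e_1$ are closed and supported in the first tube. The integral of their product is $-2\int_{T_x}dx_j\wedge dx_k\wedge dx_l$. Hence the three classes $[dx_j\wedge e_1]$ are linearly independent, and $b_3(\widetilde X)\ge3$. By (c), the universal cover $\widehat X$ of $\widetilde X$ is a finite cover. So it is compact and $b_3(\widehat X)\ge3$.

Suppose that $\widetilde X\to N$ is a locally trivial fibration onto a 3-manifold. It lifts to a locally trivial fibration $\widehat X\to\widehat N$ onto the universal cover of $N$. Then $\widehat N$ is a closed simply connected 3-manifold. By Poincaré duality and the Hurewicz theorem, it has the homology of $S^3$ and $\pi_2(\widehat N)=0$.

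The homotopy exact sequence shows that the fibre $F$ of $\widehat X\to\widehat N$ is connected and simply connected. It is a closed 4-manifold, so $b_3(F)=b_1(F)=0$. The Leray–Serre spectral sequence now gives
$$
b_3(\widehat X)\le\sum_{p+q=3}b_p(\widehat N)\,b_q(F)=b_3(F)+b_0(F)=1,
$$
a contradiction. This proves (e) and completes the proof of Theorem A. ∎
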